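\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Multiples with four terms and sparsest multiples]{Multiples with four terms and the sparsest multiple problem for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a polynomial $f$ over a field and $t\in\N$, let $\delta_t(f)$ be the least degree of a nonzero multiple of $f$ with at most $t$ terms. Deciding whether $\delta_t(f)\le n$ is the low-weight polynomial multiple problem. For fixed $t$ over a finite field, it was known to be at least as hard as computing multiplicative orders. We prove that it is NP-complete for $t=4$. In fact, over every field it is NP-hard to approximate $\delta_4(f)$ within a factor $2^{(\deg f)^{1/9}}$. Under the exponential time hypothesis, the problem has no polynomial-time algorithm for any fixed $t\ge4$. We deduce an NP-completeness result for multiples of an integer with four nonzero digits. We also prove that the problem is NP-complete over $\Q$ when $t$ is part of the input and $n$ is written in unary, which confirms over $\Q$ a conjecture of Giesbrecht, Roche and Tilak.
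\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiples of fixed weight}

Write $\N=\{1,2,3,\ldots\}$. The \emph{weight} $\wt(h)$ of a polynomial or a vector $h$ is the number of its nonzero coefficients. An input polynomial is always given by the list of all its coefficients, and an input integer is written in binary unless we say otherwise. A polynomial in $\Z[x]$ is viewed over a field $F$ by reducing its coefficients.

For a nonzero $f\in F[x]$ and $t\in\N$, put
\begin{equation}\label{eq:delta}
\delta_t(f)=\min\big\{\deg h:\ h\in F[x]\setminus\{0\},\ f\mid h,\ \wt(h)\le t\big\},
\end{equation}
where $\min\emptyset=+\infty$. The \emph{low-weight polynomial multiple problem} asks whether $\delta_t(f)\le n$.

The problem has been studied in cryptanalysis since the correlation attacks of Meier and Staffelbach \cite{MS}, and its presumed difficulty underlies the cryptosystem of Finiasz and Vaudenay \cite{FV}. In the attacks, $t$ is a small constant and $n$ is typically exponential in $\deg f$. The weights $4$ and $5$ are of particular interest \cite{CT}. The known general algorithms take exponential time; see \cite{CJM,DL}.

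Much less is known about lower bounds. Vardy \cite{Va} proved that the minimum distance problem for general binary linear codes is NP-complete, but for a fixed weight that problem can be solved in polynomial time by exhaustive search. \c{T}iplea and L\u{a}z\u{a}rescu \cite{TL} related low-weight multiples to maximum satisfiability. The closest result to ours is due to Giesbrecht, Roche and Tilak \cite{GRT}. They showed that for each fixed $t\ge2$ the problem over a finite field is at least as hard as computing multiplicative orders in an extension field, and that this bound is tight for $t=2$. We know of no NP-hardness result for any fixed $t$. Our main theorem gives one for $t=4$.

\begin{theorem}\label{thm:four}
Let $F$ be a field. Given a monic polynomial $f\in\Z[x]$ and $n\in\N$, it is NP-hard to distinguish between the following two cases, where $\delta_4(f)$ is taken over $F$.
\begin{itemize}
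\item[{\rm(i)}] $\delta_4(f)\le n$;
\item[{\rm(ii)}] $\delta_4(f)>2^{(\deg f)^{1/9}}\,n$.
\end{itemize}
In particular, over every fixed finite field it is NP-complete to decide whether a polynomial has a nonzero multiple of weight at most $4$ and degree at most $n$.
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item The polynomials that we construct are divisible by $x-1$. Over $\F_2$ all their multiples therefore have even weight, so the theorem also holds there with $5$ in place of $4$.
\item For the cyclic redundancy check with generator $f$, the number $\delta_4(f)$ is the largest block length at which every error of weight at most $4$ is detected. Such lengths are used to compare generators (cf.~\cite{Ko}). By Theorem \ref{thm:four} they are NP-hard even to approximate.
\item Our polynomials are products of cyclotomic polynomials. The theorem concerns the worst case and says nothing about irreducible or random $f$.
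\end{enumerate}
\end{remark}

For larger weights we use the \emph{exponential time hypothesis} (ETH) \cite{IP}, which asserts that $3$-SAT in $m$ variables cannot be solved in time $2^{o(m)}$.

\begin{theorem}\label{thm:all-t}
Assume ETH. Let $F$ be a field and fix $t\ge4$. Then no polynomial-time algorithm, given a monic $f\in\Z[x]$ and $n\in\N$, distinguishes $\delta_4(f)\le n$ from $\delta_t(f)>n$.
\end{theorem}

Thus, under ETH, the problem is intractable for every fixed $t\ge4$, and the least weight of a multiple of degree at most $n$ cannot be approximated within any constant factor in polynomial time.

Multiples of an integer with few nonzero digits were studied by Stolarsky \cite{St}, and algorithms for finding them were given by Clokie et al.~\cite{CLMSW}. Theorem \ref{thm:four} has the following counterpart in that setting.

\begin{theorem}\label{thm:integers}
Fix an integer $b\ge2$. Given $q,m\in\N$, it is NP-complete to decide whether $q$ has a positive multiple smaller than $b^m$ with at most four nonzero digits in base $b$.
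\end{theorem}

\subsection{Sparsest multiples of bounded degree}

If $t$ is fixed and $n$ is written in unary, then one can decide whether $\delta_t(f)\le n$ in polynomial time, by trying all supports and solving a linear system for each. The results above concern the effect of allowing $n$ to be exponentially large. The other possibility is to keep $n$ in unary and let $t$ vary. This is the \emph{bounded-degree sparsest multiple problem}. Giesbrecht, Roche and Tilak \cite[Section 2.3]{GRT} conjectured that it is NP-complete. As evidence they proved that finding a sparsest nonzero vector in an arbitrary integer lattice is NP-complete. We prove their conjecture over $\Q$.

\begin{theorem}\label{thm:unary}
Given a nonzero $f\in\Z[x]$ and $t,n\in\N$ written in unary, it is NP-complete to decide whether $f$ has a nonzero multiple in $\Q[x]$ of weight at most $t$ and degree at most $n$.
\end{theorem}

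Our methods leave the following cases open.

\medskip\noindent
\textbf{Question:} Is it NP-hard to compute $\delta_3(f)$ over $\F_2$? Is it NP-hard to compute $\delta_4(f)$ for irreducible $f\in\F_2[x]$?
\medskip

Section \ref{sec:fixed} treats multiples of fixed weight and contains the proofs of Theorems \ref{thm:four}, \ref{thm:all-t} and \ref{thm:integers}. Theorem \ref{thm:unary} is proved in Section \ref{sec:unary} by an independent argument.

\section{Hardness of computing $\delta_t(f)$ for fixed $t$}\label{sec:fixed}

In this section $F$ is an arbitrary field. We first show that, for a product of cyclotomic polynomials, $\delta_4$ is determined up to a constant factor by the best way of dividing the orders of the roots into two groups with small least common multiples. We then encode a graph in these orders. Roots of unity whose orders are products of small primes were used by Plaisted \cite{Pl} to prove hardness results for polynomials given in sparse form. Here the input is dense, and the sparse polynomial is the unknown.

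Let $\Phi_e$ be the $e$-th cyclotomic polynomial. For a nonempty finite set $\D\subset\N$ define
\[
f_\D=\prod_{e\,:\ e\mid d\text{ for some }d\in\D}\Phi_e\ \in\Z[x]
\]
and
\[
\lambda(\D)=\min\big\{\max(A,B):\ A,B\in\N,\ \text{every $d\in\D$ divides $A$ or $B$}\big\}.
\]
The polynomial $f_\D$ is the monic least common multiple in $\Q[x]$ of the polynomials $x^d-1$ with $d\in\D$, and each of them divides it in $\Z[x]$. We have
\begin{equation}\label{eq:degree}
\deg f_\D\le\sum_{d\in\D}d .
\end{equation}
Since all its roots have modulus one, its coefficients are at most $2^{\deg f_\D}$ in absolute value. It can be computed in time polynomial in the right-hand side of (\ref{eq:degree}).

By the \emph{exponents} of a polynomial we mean the integers $a$ for which the coefficient of $x^a$ is nonzero.

\begin{lemma}\label{lem:classes}
Let $h\in F[x]$ be a nonzero multiple of $f_\D$, and let $d\in\D$. Then every exponent of $h$ is congruent modulo $d$ to another exponent of $h$.
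\end{lemma}
\begin{proof}
Write $h=\sum_a c_ax^a$. For $0\le r<d$, the coefficient of $x^r$ in the remainder of $h$ modulo $x^d-1$ is $\sum_{a\equiv r\,(\mathrm{mod}\ d)}c_a$. The remainder is zero, so none of these sums contains exactly one nonzero term.
\end{proof}

Four exponents can be matched in pairs in three ways. The next proposition shows that two integers account for all three matchings.

\begin{proposition}\label{prop:split}
For every nonempty finite set $\D\subset\N$ we have
\[
\tfrac12\lambda(\D)\le\delta_4(f_\D)\le2\lambda(\D).
\]
\end{proposition}
\begin{proof}
Suppose that every $d\in\D$ divides $A$ or $B$. Then every factor $\Phi_e$ of $f_\D$ divides $(x^A-1)(x^B-1)$. These factors are distinct, monic and irreducible over $\Q$, so $f_\D$ divides $(x^A-1)(x^B-1)$ in $\Z[x]$, and hence in $F[x]$. This multiple is monic, has weight at most $4$, and has degree $A+B$. The upper bound follows.

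Conversely, let $h$ be a nonzero multiple of $f_\D$ with $\wt(h)\le4$ and $\deg h=n$. By Lemma \ref{lem:classes} we have $\wt(h)\ge2$. If $\wt(h)\in\{2,3\}$, the same lemma shows that all exponents of $h$ are congruent modulo each $d\in\D$. The positive difference of two exponents can then serve as both $A$ and $B$, so $\lambda(\D)\le n$.

Now let $h$ have four exponents $a_1<a_2<a_3<a_4$, and put
\[
A=a_4+a_3-a_2-a_1,\qquad B=a_4-a_3+a_2-a_1 .
\]
Then $1\le A\le2n$ and $1\le B\le n$. Fix $d\in\D$. By Lemma \ref{lem:classes}, the exponents form either one residue class modulo $d$ or two classes of size two. So at least one of the following holds, with all congruences taken modulo $d$.
\begin{itemize}
\item $a_1\equiv a_2$ and $a_3\equiv a_4$. Then $d$ divides $(a_2-a_1)+(a_4-a_3)=B$.
\item $a_1\equiv a_3$ and $a_2\equiv a_4$. Then $d$ divides $(a_3-a_1)+(a_4-a_2)=A$.
\item $a_1\equiv a_4$ and $a_2\equiv a_3$. Then $d$ divides $(a_4-a_1)+(a_3-a_2)=A$.
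\end{itemize}
Hence $\lambda(\D)\le2n$.
\end{proof}

To convert the size of a product of primes into the number of its factors, we use primes of nearly equal size.

\begin{lemma}\label{lem:primes}
For every sufficiently large $M$ one can find, in time polynomial in $M$, an integer $P\ge M^3$ and $M$ distinct primes in $[P,2M^3)$ such that the product of any $j$ of them lies in $[P^j,3P^j]$.
\end{lemma}
\begin{proof}
By the prime number theorem, $[M^3,2M^3)$ contains at least $M^2$ primes when $M$ is large. Cut this interval into $M$ intervals of length $M^2$. One of them, say $[P,P+M^2)$, contains at least $M$ primes, and it can be found by trial division. These primes are at most $(1+1/M)P$, and $(1+1/M)^M<3$.
\end{proof}

Let $H$ be a simple graph on a set $U$ of $M$ vertices, where $M\ge4$ is large enough for Lemma \ref{lem:primes}. Label the vertices by the primes $p_u$, $u\in U$, given by that lemma. These primes are odd, and $P>48$. Put $p_T=\prod_{u\in T}p_u$ for $T\subset U$. For $r\in\N$ define
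\[
\D_r(H)=\big\{p_T:\ T\text{ is an independent set of }H,\ 1\le\#T\le r\big\}.
\]
For $A\in\N$ let $X(A)=\{u\in U:p_u\nmid A\}$. Then
\begin{equation}\label{eq:size}
A\ge P^{\,M-\#X(A)} .
\end{equation}
A \emph{$j$-biclique} of $H$ is a pair of disjoint sets $X,Y\subset U$ of size $j$ such that every vertex of $X$ is adjacent to every vertex of $Y$.

\begin{lemma}\label{lem:biclique}
Let $j,r\in\N$.
\begin{itemize}
\item[{\rm(i)}] If $H$ has a $j$-biclique, then there are odd integers $A,B\in[1,3P^{M-j}]$ such that every element of $\D_r(H)$ divides $A$ or $B$. Consequently $\delta_4(f_{\D_r(H)})\le6P^{M-j}$.
\item[{\rm(ii)}] If $H$ has no $j$-biclique, then $\delta_4(f_{\D_2(H)})\ge\frac12P^{M-j+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $(X,Y)$ be a $j$-biclique, and put $A=p_{U\setminus X}$ and $B=p_{U\setminus Y}$. An independent set $T$ cannot meet both $X$ and $Y$, so $p_T$ divides $A$ or $B$. The bounds follow from Lemma \ref{lem:primes} and Proposition \ref{prop:split}.

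(ii) Suppose that every element of $\D_2(H)$ divides $A$ or $B$. Let $u\in X(A)$ and $v\in X(B)$. Then $p_{\{u,v\}}$ divides neither $A$ nor $B$, so $\{u,v\}$ is not an independent set. This means that $u$ and $v$ are distinct and adjacent. Thus $X(A)$ and $X(B)$ are disjoint and completely joined, and one of them has at most $j-1$ elements. By (\ref{eq:size}) we get $\max(A,B)\ge P^{M-j+1}$. Now apply Proposition \ref{prop:split}.
\end{proof}

We reduce from the balanced complete bipartite subgraph problem.

\begin{theorem}[{\cite[Problem GT24]{GJ}, \cite{Jo}}]\label{thm:GJ}
Given a graph $G$ and $k\in\N$, it is NP-complete to decide whether $G$ has a $k$-biclique.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Let $(G,k)$ be an instance of the problem in Theorem \ref{thm:GJ}, and let $N$ be the number of vertices of $G$. We may assume that $k\le N/2$. After adding isolated vertices, we may also assume that $N$ is large.

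Put $K=N^8$. Let $H$ be obtained from $G$ by replacing each vertex with $K$ copies, two copies being adjacent exactly when the original vertices are adjacent. Then $H$ has $M=N^9$ vertices. Set
\[
\D=\D_2(H),\qquad f=f_\D,\qquad n=6P^{M-kK}.
\]
The set $\D$ has at most $M^2$ elements, each at most $4M^6$. By (\ref{eq:degree}),
\begin{equation}\label{eq:deg-K}
\deg f\le4M^8=4K^9 .
\end{equation}
So $f$ and the binary expansion of $n$ can be computed in time polynomial in $N$.

If $G$ has a $k$-biclique, then $H$ has a $kK$-biclique. Lemma \ref{lem:biclique}(i) gives $\delta_4(f)\le n$.

Suppose that $G$ has no $k$-biclique, and put $j=(k-1)K+1$. Then $H$ has no $j$-biclique. Indeed, each side of such a biclique would contain copies of at least $k$ vertices of $G$. The two resulting subsets of $G$ would be completely joined, and they would be disjoint because copies of the same vertex are not adjacent. By Lemma \ref{lem:biclique}(ii), the inequality $P>48$ and (\ref{eq:deg-K}),
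\[
\delta_4(f)\ge\frac12P^{M-(k-1)K}=\frac{P^K}{12}\,n>2^{2K}n\ge2^{(\deg f)^{1/9}}n .
\]
This proves the NP-hardness.

Finally, let $F$ be a fixed finite field. A multiple of weight at most $4$ and degree at most $n$ is specified by at most four coefficients and four exponents written in binary. Its divisibility by $f$ can be checked by repeated squaring modulo $f$. Hence the decision problem belongs to NP.
\end{proof}

For larger weights we need graphs in which no two large sets of vertices are joined by many edges. They are supplied by a theorem of Manurangsi.

\begin{theorem}[{\cite[Theorem 1]{Ma}}]\label{thm:Ma}
There is a constant $c>0$ with the following property. Assuming ETH, no polynomial-time algorithm, given a graph on $N$ vertices and an integer $k\le N$, distinguishes between these two cases.
\begin{itemize}
\item[{\rm(a)}] The graph has a clique of size $k$.
\item[{\rm(b)}] Every set of $k$ vertices spans at most $\eta\binom k2$ edges, where $\eta=N^{-1/(\log\log N)^c}$.
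\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:all-t}]
Let $(H,k)$ be an instance of the problem in Theorem \ref{thm:Ma}, where $H$ has $N$ vertices. Since $\eta\to0$ as $N\to\infty$, and instances of bounded size can be solved directly, we may assume that $k\ge2$, that $9\eta t^2<1$, and that Lemma \ref{lem:primes} applies with $M=N$. Put
\[
j=\lfloor k/2\rfloor\ge k/3,\qquad \D=\D_{t-1}(H),\qquad f=f_\D,\qquad n=6P^{N-j}.
\]
As $t$ is fixed, (\ref{eq:degree}) shows that $f$ can be computed in time polynomial in $N$.

In case (a) the graph has a $j$-biclique, so $\delta_4(f)\le n$ by Lemma \ref{lem:biclique}(i). It suffices to prove that $\delta_t(f)>n$ in case (b).

Suppose instead that $f$ has a nonzero multiple with exponents $a_0<a_1<\cdots<a_s\le n$, where $s\le t-1$. By Lemma \ref{lem:classes} we have $s\ge1$, and
\begin{equation}\label{eq:cover}
\text{every $d\in\D$ divides one of the numbers $A_i=a_i-a_0$, $1\le i\le s$.}
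\end{equation}
Since $1\le A_i\le n<P^{N-j+1}$, inequality (\ref{eq:size}) gives $\#X(A_i)\ge j$. Choose subsets $X_i\subset X(A_i)$ of size $j$, and pick $u_i\in X_i$ uniformly and independently.

For $i\ne i'$, the union $X_i\cup X_{i'}$ is contained in a set of $k$ vertices. By (b), the number of adjacent pairs in $X_i\times X_{i'}$ is at most
\[
2\eta\binom k2\le\eta k^2\le9\eta j^2 .
\]
So $u_i$ and $u_{i'}$ are adjacent with probability at most $9\eta$. As $9\eta t^2<1$, there is a choice for which $T=\{u_1,\ldots,u_s\}$ is an independent set. Then $p_T\in\D$. But $p_{u_i}\nmid A_i$ for every $i$, so $p_T$ divides none of the $A_i$. This contradicts (\ref{eq:cover}).
\end{proof}

We close the section by passing from polynomials to integers. We evaluate at a power of $b$ that is large enough to exclude carries.

\begin{proof}[Proof of Theorem \ref{thm:integers}]
The problem belongs to NP, since we can guess the nonzero digits and their positions and check divisibility by modular exponentiation.

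For hardness, start from an instance $(G,k)$ as in Theorem \ref{thm:GJ}, and let $\D$ and $n$ be as in the proof of Theorem \ref{thm:four}. All elements of $\D$ are odd. Put
\[
\beta=b^{12},\qquad q=\operatorname{lcm}\{\beta^d+1:d\in\D\},\qquad m=12(n+1).
\]
The integer $q$ has $O(\sum_{d\in\D}d)$ binary digits and can be computed in polynomial time.

Suppose that $G$ has a $k$-biclique. By Lemma \ref{lem:biclique}(i), there are odd $A,B\in\N$ with $A+B\le n$ such that every $d\in\D$ divides $A$ or $B$. The corresponding quotient is odd, so $\beta^d+1$ divides $\beta^A+1$ or $\beta^B+1$. Hence $(\beta^A+1)(\beta^B+1)$ is a multiple of $q$. It is a sum of four powers of $b$, so it has at most four nonzero digits, and it is at most $4\beta^n<b^m$.

Conversely, suppose that $q$ divides
\[
Q=\sum_{i=1}^se_ib^{a_i},\qquad 1\le s\le4,\quad 0<e_i<b,\quad 0\le a_i<m .
\]
The $a_i$ occupy at most four residue classes modulo $12$, so two cyclically consecutive classes are unoccupied. We can therefore choose $0\le\sigma\le11$ such that
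\[
a_i+\sigma=12j_i+r_i\quad\text{with}\quad0\le r_i\le9,\quad 0\le j_i\le n+1\qquad(1\le i\le s).
\]
Let $h(x)=\sum_ie_ib^{r_i}x^{j_i}$. This polynomial is nonzero, has weight at most $4$, and satisfies $h(\beta)=b^\sigma Q$. Its coefficients are nonnegative and their sum is less than $4b^{10}\le\beta$.

Fix $d\in\D$, and let $g\in\Z[x]$ be the remainder of $h$ modulo $x^d+1$. The absolute values of the coefficients of $g$ sum to less than $\beta$, so $|g(\beta)|<\beta^d$. On the other hand $g(\beta)\equiv h(\beta)\equiv0\pmod{\beta^d+1}$. Hence $g(\beta)=0$. If $g$ were nonzero, its lowest nonzero coefficient would be divisible by $\beta$, which is impossible. Thus $x^d+1$ divides $h(x)$. As $d$ is odd, $x^d-1$ divides $h(-x)$.

It follows that $f_\D$ divides $h(-x)$, so $\delta_4(f_\D)\le n+1\le2n$ over $\Q$. The proof of Theorem \ref{thm:four} shows that this is possible only if $G$ has a $k$-biclique.
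\end{proof}

\section{Sparsest multiples of bounded degree over $\Q$}\label{sec:unary}

In this section we prove Theorem \ref{thm:unary} by a reduction from the sparsest vector problem.

\begin{theorem}[{\cite[Theorem 2.5]{GRT}; see also \cite{Kh}}]\label{thm:sparse-vector}
Given a matrix $G\in\Z^{\ell\times k}$ of rank $k$ and an integer $0\le w<\ell$, it is NP-complete to decide whether $\wt(Gv)\le w$ for some nonzero $v\in\Q^k$.
\end{theorem}

Each coefficient of a product $uf$ is the scalar product of $u$ with a window of consecutive coefficients of $f$. We shall place the rows of $G$ in some of these windows. The difficulty is that all shifted windows also contribute to the weight. We arrange that almost all of them give nonzero values, whatever the nonzero polynomial $u$ may be.

Fix $G$ with rows $g_1,\ldots,g_\ell\in\Z^k$, and put
\[
L=6k,\qquad R=120k^2\ell,\qquad M=(\ell R)^2 .
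\]
We write $0^a$ for a string of $a$ zeros and $\langle\cdot,\cdot\rangle$ for the standard scalar product. For $v\in\Q^k$ let
\[
\iota(v)=(0^{2k},v_1,\ldots,v_k,v_k,\ldots,v_1,0^{2k})\in\Q^L,
\]
and let $W=\iota(\Q^k)$. The orthogonal complement $W^\perp$ has a basis $z_1,\ldots,z_{5k}$ with entries in $\{0,\pm1\}$. It consists of the standard basis vectors $\mathbf e_i$ with $i\le2k$ or $i>4k$, together with $\mathbf e_{2k+i}-\mathbf e_{4k+1-i}$ for $1\le i\le k$. Define the \emph{blocks}
\[
y(j,\tau)=(0^{2k},g_j,0^{3k})+\sum_{i=1}^{5k}\tau^iz_i\ \in\Z^L,\qquad1\le j\le\ell,\quad1\le\tau\le R .
\]

\begin{lemma}\label{lem:blocks}
Let $a\in\Q^L$ and $1\le j\le\ell$.
\begin{itemize}
\item[{\rm(i)}] If $a=\iota(v)$, then $\langle a,y(j,\tau)\rangle=\langle v,g_j\rangle$ for every $\tau$.
\item[{\rm(ii)}] If $a\notin W$, then for each $c\in\Q$ there are at most $5k$ values of $\tau$ with $\langle a,y(j,\tau)\rangle=c$.
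\end{itemize}
\end{lemma}
\begin{proof}
Part (i) holds because every $z_i$ is orthogonal to $W$. If $a\notin W$, then $\langle a,z_i\rangle\ne0$ for some $i$. So $\langle a,y(j,\tau)\rangle$ is a nonconstant polynomial in $\tau$ of degree at most $5k$, which gives (ii).
\end{proof}

Consider the complete directed graph, with loops, on the $\ell R$ labels $(j,\tau)$. An Euler tour of this graph gives a sequence of blocks $y^{(0)},y^{(1)},\ldots,y^{(M)}$ in which every ordered pair of labels occurs exactly once at consecutive places. Concatenate these blocks to obtain integers $f_1,\ldots,f_{(M+1)L}$, and put
\begin{equation}\label{eq:f}
f(x)=\sum_{i=1}^{(M+1)L}f_ix^{i-1}.
\end{equation}
We set $f_i=0$ for all other $i\in\Z$. The entries of the blocks have polynomially many binary digits, so $f$ can be computed from $G$ in polynomial time.

\begin{proposition}\label{prop:weights}
For every nonzero $u\in\Q[x]$ of degree less than $2k$ there is a number
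\[
\rho(u)\in\{1\}\cup\Big\{\frac{\wt(Gv)}{\ell}:v\in\Q^k\setminus\{0\}\Big\}
\]
such that
\begin{equation}\label{eq:weights}
\Big|\frac{\wt(uf)}{M}-(L-1)-\rho(u)\Big|\le\frac1{4\ell}.
\end{equation}
Moreover, for every nonzero $v\in\Q^k$ there is such a polynomial $u$ with $\rho(u)=\wt(Gv)/\ell$.
\end{proposition}
\begin{proof}
Write $u=\sum_{i=1}^{2k}u_ix^{2k-i}$. The coefficient of $x^{m+2k-1}$ in $uf$ is
\[
c_m=\sum_{i=1}^{2k}u_if_{m+i},
\]
and it vanishes unless $-2k<m<(M+1)L$. Fewer than $8k$ of these indices lie outside the range $0\le m<ML$.

For $0\le s<L$, define $a_s,a_s'\in\Q^L$ by
\[
(a_s,a_s')=(0^s,u_1,\ldots,u_{2k},0^{2L-2k-s})\in\Q^{2L}.
\]
Then
\[
c_{\nu L+s}=\langle a_s,y^{(\nu)}\rangle+\langle a_s',y^{(\nu+1)}\rangle\qquad(0\le\nu<M).
\]
Let $\rho_s$ be the proportion of those $\nu$ for which this number is nonzero. By the choice of the sequence of blocks, $\rho_s$ is the probability that $\langle a_s,y\rangle+\langle a_s',y'\rangle\ne0$ when the labels of the blocks $y$ and $y'$ are chosen uniformly and independently. We have
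\begin{equation}\label{eq:boundary}
0\le\frac{\wt(uf)}M-\sum_{s=0}^{L-1}\rho_s\le\frac{8k}M\le\frac1{4\ell}.
\end{equation}

Call $s$ \emph{special} if both $a_s$ and $a_s'$ belong to $W$. Suppose that $s$ is not special. Choose one of these two vectors that lies outside $W$, and condition on everything except the parameter $\tau$ of the block paired with it. Lemma \ref{lem:blocks}(ii) gives
\begin{equation}\label{eq:ordinary}
1-\frac1{4L\ell}=1-\frac{5k}R\le\rho_s\le1 .
\end{equation}

Now let $s$ be special. The vector $a_s'$ is supported on its first $2k-1$ coordinates, where every element of $W$ vanishes. Thus $a_s'=0$, and so $a_s=\iota(v)$ for some $v\ne0$. By Lemma \ref{lem:blocks}(i),
\begin{equation}\label{eq:special}
\rho_s=\frac{\wt(Gv)}\ell .
\end{equation}
The positions of the first and last nonzero entries of $\iota(v)$ add up to $L+1$. If $i_0$ and $i_1$ are the least and greatest indices with $u_i\ne0$, it follows that $2s+i_0+i_1=L+1$. Hence there is at most one special $s$.

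Put $\rho(u)=\rho_s$ if a special $s$ exists, and $\rho(u)=1$ otherwise. In both cases (\ref{eq:ordinary}) yields
\[
-\frac1{4\ell}\le\sum_{s=0}^{L-1}\rho_s-(L-1)-\rho(u)\le0 .
\]
Adding this to (\ref{eq:boundary}) proves (\ref{eq:weights}).

Finally, given $v\ne0$, take $(u_1,\ldots,u_{2k})=(v_1,\ldots,v_k,v_k,\ldots,v_1)$. Then $s=2k$ is special and $a_s=\iota(v)$, so $\rho(u)=\wt(Gv)/\ell$ by (\ref{eq:special}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unary}]
To see that the problem belongs to NP, guess a nonempty set $S\subset\{0,\ldots,n\}$ of size at most $t$, and test whether the remainders of $x^a$ modulo $f$, for $a\in S$, are linearly dependent over $\Q$. Since $n$ is written in unary, this takes polynomial time.

For hardness, let $(G,w)$ be an instance of the problem in Theorem \ref{thm:sparse-vector}, and let $f$ be given by (\ref{eq:f}). It is nonzero by (\ref{eq:weights}). Put
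\[
n=\deg f+2k-1,\qquad t=M\Big(L-1+\frac{2w+1}{2\ell}\Big).
\]
The number $t$ is an integer because $2\ell$ divides $M$. Both $n$ and $t$ are bounded by a polynomial in $k$ and $\ell$, so they can be written in unary. The nonzero multiples of $f$ of degree at most $n$ are exactly the products $uf$ with $u\ne0$ and $\deg u<2k$.

If $\wt(Gv)\le w$ for some $v\ne0$, then Proposition \ref{prop:weights} provides such a $u$ with
\[
\wt(uf)\le M\Big(L-1+\frac w\ell+\frac1{4\ell}\Big)<t .
\]
Otherwise $\rho(u)\ge(w+1)/\ell$ for every such $u$. This includes the case $\rho(u)=1$, because $w<\ell$. Therefore
\[
\wt(uf)\ge M\Big(L-1+\frac{w+1}\ell-\frac1{4\ell}\Big)>t .
\]
Thus $\delta_t(f)\le n$ if and only if $(G,w)$ is a positive instance.
\end{proof}

\end{document}
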